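# Hamilton's Prescribed Cross Curvature Conjecture: Counterexamples, A Priori Estimates and Existence

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamilton conjectured that every positive-definite symmetric tensor on the three-sphere is the cross curvature of a Riemannian metric. We disprove this existence statement. Every conformal class contains counterexamples, and they can be produced by changing any given tensor inside an arbitrarily small ball. The main step is an a priori estimate for all solutions, with no symmetry or smallness assumption, which remains uniform when the prescribed tensor develops small-scale structure. We also prove two existence theorems. The conjecture holds in a $C^0$-neighborhood of the round metric, and for every real-analytic tensor it holds outside a proper analytic subset.

*2020 Mathematics Subject Classification.* 53C21, 53C07, 58E15, 35B45.

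## 1. Introduction

### 1.1 Background and motivation

In dimension three, the Riemann curvature tensor has as many components as the metric, so one may hope to prescribe it freely. The local problem was studied by DeTurck and Yang [DY86]. Leder [Led25] developed a global theory for the linearized operators $\mathrm{D}\mathrm{Rm}_g+\Gamma$, where $\Gamma$ is a tensorial term, with a view to nonlinear problems. We treat the global nonlinear problem in the form proposed by Hamilton.

Let $g$ be a metric on a three-manifold, and let $P$ be the tensor $\frac12\mathrm{Scal}_g\,g-\mathrm{Ric}_g$ with both indices raised. At each point there is an orthonormal coframe $e^1,e^2,e^3$ in which $P=\operatorname{diag}(k_1,k_2,k_3)$, where $k_a$ is the sectional curvature of the plane $\ker e^a$. The *cross curvature* of Chow and Hamilton [CH04] is
$$
X(g)=k_2k_3\,(e^1)^2+k_3k_1\,(e^2)^2+k_1k_2\,(e^3)^2 .
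$$
It is positive-definite exactly when the $k_a$ are all positive or all negative. On $\mathbb S^3$ the negative case is excluded by the Cartan–Hadamard theorem. For positive-definite $Y$, the equation $X(g)=Y$ on $\mathbb S^3$ is therefore equivalent to
$$
P\,dV_g=Y^{-1}\,dV_Y. \tag{1.1}
$$
Thus it prescribes the Riemann tensor divided by the volume form. Up to a positive factor, its linearization is Leder's operator with $\Gamma h=-\frac12(\operatorname{tr}_gh)\mathrm{Rm}_g$.

**Conjecture** (Hamilton; see [Gki08] and [BP21, Conj. 1.1]). *For every positive-definite symmetric $(0,2)$-tensor $Y$ on $\mathbb S^3$, there is a unique Riemannian metric $g$ with $X(g)=Y$.*

Gkigkitzis [Gki08] verified this within the class of left-invariant tensors. Buttsworth and Pulemotov [BP21] showed that uniqueness can fail, but their results supported existence. They solved the equation locally, for $Y$ close to the round metric in $H^5$, for $SO(3)$-invariant $Y$, and for diagonal $SO(2)\times SO(2)$-invariant $Y$. Existence in general was left open.

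### 1.2 Main results

Tensors are smooth unless stated otherwise. We call a positive-definite tensor on $\mathbb S^3$ *realizable* if it is the cross curvature of a Riemannian metric on $\mathbb S^3$.

**Theorem 1.1 (Non-existence).** *There is a constant $c>0$ with the following property. Let $Y_0$ be any positive-definite tensor on $\mathbb S^3$, and let $U$ be any nonempty open set. Then there are smooth functions $f_\varepsilon$, $0<\varepsilon<\varepsilon_0$, such that:*

1. *$c\le f_\varepsilon\le1$, and $f_\varepsilon=1$ outside $U$;*
2. *$f_\varepsilon\to1$ in $W^{1,p}$ as $\varepsilon\to0$, for every $p<3$;*
3. *each $f_\varepsilon Y_0$ has a $C^1$-neighborhood containing no realizable tensor.*

In particular, the existence part of the conjecture fails already for tensors conformal to the round metric. A special case of the estimate behind this theorem is the following.

**Theorem 1.2 (A priori estimate).** *If $X(g_k)=Y_k$ on $\mathbb S^3$ and $Y_k$ converges smoothly to a positive-definite tensor, then a subsequence of $g_k$ converges smoothly to a positive semi-definite tensor.*

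So solutions never blow up, and can be lost in a limit only by ceasing to be definite. The next two theorems describe what remains of the conjecture. Let $g_0$ be the round metric of curvature one, for which $X(g_0)=g_0$.

**Theorem 1.3 (Existence for pinched tensors).** *There is $\delta>0$ such that every tensor $Y$ with $(1-\delta)g_0\le Y\le(1+\delta)g_0$ is realizable.*

No bound on the derivatives of $Y$ is assumed. By Theorems 1.1 and 1.3, the conjectured existence holds in a $W^{1,p}$-neighborhood of $g_0$ if $p>3$, and in no such neighborhood if $p<3$.

**Theorem 1.4 (Existence off an analytic set).** *For every real-analytic positive-definite $Y$ on $\mathbb S^3$, there is a real-analytic positive semi-definite tensor $g$ on $\mathbb S^3$ which, outside a proper analytic subset, is a Riemannian metric with $X(g)=Y$.*

The exceptional set cannot always be removed, because the neighborhoods in Theorem 1.1 contain analytic tensors.

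### 1.3 Discussion and outlook

**Comparison with previous studies.** The non-existence theorem of DeTurck and Koiso for Ricci curvature [DK84] rules out large multiples of a given tensor. No such obstruction is available here, since $X(tg)=t^{-1}X(g)$.

We instead rewrite (1.1) as the Yang–Mills equation on $(\mathbb S^3,Y)$. The relation between three-dimensional Yang–Mills fields and the Einstein tensor of a metric built from the field strength is known in physics, and goes back to Lunev [Lun92]. Our estimate combines it with Petrunin's bound on total scalar curvature [Pet09] and a version of Price's monotonicity formula [Pri83].

The obstruction comes from critical points of solutions of conductivity equations. That such points occur in dimension three is known from [Lau96, Anc02, BMN04, ABD17]. We need an example whose conductivity is monotone along rays, and we construct one below.

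**Scope.** We do not treat the equation $\mathrm{Rm}_g=T$ without the volume factor. We also leave open whether $Y$ is realizable whenever $Y$ itself has positive sectional curvature.

**Structure of this work.** Section 2 outlines the argument, and Section 3 contains the technical setup. Section 4 proves the a priori estimate and Theorem 1.2. Section 5 proves Theorem 1.1, and Section 6 proves Theorems 1.3 and 1.4.

## 2. Overview and Summary

A solution of $X(g)=Y$ corresponds to an $SO(3)$ Yang–Mills connection on $(\mathbb S^3,Y)$ whose dual curvature $e=-*F$ is a coframe. To prove non-existence we must force $e$ to degenerate for every candidate connection.

Where the curvature is bounded, the components of $e$ behave on small scales like differentials of $Y$-harmonic functions. We insert into $Y_0$ finitely many tiny copies of a poorly conducting region. Each copy produces a stable zero in any component of $e$ whose direction near that copy lies in a certain open cone.

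For this to exclude all solutions, their curvature must stay bounded as the copies shrink. Let $E$ be the Yang–Mills energy and $D$ the diameter of $g$. Positive sectional curvature gives $E\le CD$, and it also bounds $D^2$ by the Newtonian potential of the energy density. Monotonicity bounds that potential by $C+CE\log(2+E)$. Together these inequalities bound $E$, and then the curvature.

## 3. Technical Setup

### 3.1 Preliminaries

Write $M=\mathbb S^3$, with a fixed orientation. In coordinates, the *conductivity* of a metric $Y$ is the matrix $S=\sqrt{\det Y}\,Y^{-1}$, so that $d*_Y\alpha=\operatorname{div}(S\alpha)\,dx$ for 1-forms $\alpha$. The conductivity of $\sigma^2Y$ is $\sigma S$.

For $\mathbb R^3$-valued forms, $\times$ and $\cdot$ denote the wedge product combined with the cross product and the inner product. A connection is an $\mathbb R^3$-valued 1-form $A$, with
$$
d_A\omega=d\omega+A\times\omega,\qquad F_A=dA+\tfrac12A\times A .
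$$
Gauge transformations are maps into $SO(3)$. We use the following known results.

**(F1)** [Pet09] A closed three-manifold with nonnegative sectional curvature satisfies $\int\mathrm{Scal}_g\,dV_g\le C\operatorname{diam}(g)$, with a universal constant $C$.

**(F2)** [Uhl82, Weh04] Let $p\in\{2,6\}$. A sequence of connections on $M$ with curvature bounded in $L^p$ has a subsequence that converges weakly in $W^{1,p}$ after gauge transformations. These may be taken smooth, and for $p=6$ the convergence is uniform. A weak Yang–Mills connection of class $W^{1,p}$ becomes smooth after a $W^{2,p}$ gauge transformation.

**(F3)** [SC92] If $L^{-1}Y_0\le Y\le LY_0$, and $d$ is the distance of $Y_0$, then the heat kernel of $Y$ satisfies
$$
H_t(p,q)\le Ct^{-3/2}e^{-d(p,q)^2/(Ct)}\quad(0<t\le1),\qquad H_1\ge C^{-1},
$$
where $C$ depends only on $Y_0$ and $L$.

**(F4)** If $S$ is uniformly positive and bounded in $C^1$ on a ball $B$, and $B'\Subset B$, the interior elliptic estimate gives
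$$
\|\alpha\|_{W^{1,6}(B')}\le C\big(\|d\alpha\|_{L^6(B)}+\|\operatorname{div}(S\alpha)\|_{L^6(B)}+\|\alpha\|_{L^2(B)}\big).
$$
Recall that $W^{1,6}$ embeds compactly in $C^0$.

### 3.2 The Yang–Mills formulation

Given a metric $Y$ and a connection $A$, put
$$
e_A=-*_YF_A,\qquad g_A=\sum_a e_A^a\otimes e_A^a .
$$
The tensor $g_A$ is gauge invariant and positive semi-definite. The connection is *$Y$-Yang–Mills* if $d_Ae_A=0$. Together with the Bianchi identity, this gives
$$
d_Ae_A=0,\qquad d_A*_Ye_A=0. \tag{3.1}
$$

**Lemma 3.1.**

1. *If $Y$ is positive-definite and $X(g)=Y$ on $M$, then $g=g_A$ for a $Y$-Yang–Mills connection $A$ such that $e_A:T_xM\to\mathbb R^3$ is invertible at every point.*
2. *If $A$ is $Y$-Yang–Mills, then $X(g_A)=Y$ wherever $e_A$ is invertible.*

*Proof.* (1) Let $e$ be a global oriented $g$-orthonormal coframe, and let $A$ be the Levi-Civita connection in this coframe. Then $d_Ae=0$. At a given point, rotate $e$ so that $P$ is diagonal. Then $F_A^1=-k_1e^2\wedge e^3$, and cyclically. All $k_a$ are positive, and the forms $\theta^1=\sqrt{k_2k_3}\,e^1$, and cyclically, are $Y$-orthonormal. Hence $*_Ye^1=k_1e^2\wedge e^3$, and so $e=e_A$.

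(2) Where $e=e_A$ is a coframe, $d_Ae=0$ says that $A$ is the Levi-Civita connection of $g_A$. At a point, after a rotation, we can write $e^a=\lambda_a\theta^a$ with $\theta$ an oriented $Y$-orthonormal coframe and $\lambda_a\ne0$. Then
$$
F_A^1=-\lambda_1\theta^2\wedge\theta^3=-\frac{\lambda_1}{\lambda_2\lambda_3}\,e^2\wedge e^3 .
$$
Thus $k_1=\lambda_1/(\lambda_2\lambda_3)$, and cyclically. It follows that $k_2k_3=\lambda_1^{-2}$ and $X(g_A)=\sum(\theta^a)^2=Y$. ∎

### 3.3 The conductivity equation

Let $\dot H^1$ be the space of functions in $L^6(\mathbb R^3)$ with gradient in $L^2$. Let $\sigma$ be a function on $\mathbb R^3$, bounded between positive constants and equal to $1$ outside a compact set. For each $\ell\in\mathbb R^3$, the Lax–Milgram theorem gives a unique solution of
$$
\operatorname{div}(\sigma\nabla u_\ell)=0,\qquad u_\ell-\ell\cdot y\in\dot H^1 .
$$
It depends linearly on $\ell$. The function $u_\ell-\ell\cdot y$ is harmonic outside a ball. So if $\sigma$ is smooth, then $u_\ell$ is smooth and
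$$
|\nabla u_\ell-\ell|+|\nabla^2u_\ell|\le C|\ell|\,(1+|y|)^{-2}. \tag{3.2}
$$

**Proposition 3.2 (The model).** *There is a smooth $\sigma:\mathbb R^3\to(0,1]$, equal to $1$ outside a compact set and satisfying $y\cdot\nabla\sigma\ge0$, such that $u_{(1,0,0)}$ has a nondegenerate critical point.*

We fix this $\sigma$ for the rest of the paper and put $\sigma_0=\min\sigma$. The set
$$
\mathcal O=\{\ell: u_\ell\text{ has a nondegenerate critical point}\}
$$
is a nonempty open cone that does not contain $0$.

The next lemma replaces (F4) when the coefficients vary rapidly on a small set.

**Lemma 3.3.** *On the unit ball $B_1\subset\mathbb R^3$, let $S_k=s_k\hat S_k$, where the symmetric matrices $\hat S_k$ are uniformly positive and bounded in $C^1$. Suppose that for some $\eta_k>0$ the functions $s_k$ satisfy*
$$
\sigma_0\le s_k\le1,\qquad|\nabla s_k|\le C/\eta_k,\qquad|\{s_k\ne1\}|\le C\eta_k^3 .
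$$
*Let $\alpha_k$ be 1-forms such that $\alpha_k$, $d\alpha_k$ and $\operatorname{div}(S_k\alpha_k)$ are uniformly bounded. If $\alpha_k\to0$ in $L^2(B_1)$, then $\alpha_k\to0$ uniformly on $B_{1/2}$.*

### 3.4 Technical proofs

**Proof of Proposition 3.2.** Write $y=e^t\vartheta$ with $\vartheta\in\mathbb S^2$, and let $p=(1,0,0)$.

*Step 1: boundary values.* Let $h$ be the harmonic function on $B_1$ with boundary values $\operatorname{sign}(|\vartheta_3|-\frac12)$. It is even, so $\nabla h(0)=0$. Its quadratic Taylor term is a nonzero multiple of $2y_3^2-y_1^2-y_2^2$, because
$$
\int_0^1\operatorname{sign}(s-\tfrac12)(3s^2-1)\,ds=\tfrac34 .
$$
So $h$ has a nondegenerate critical point at $0$. Among harmonic functions on $B_{1/2}$, having a nondegenerate critical point in $B_{1/2}$ is an open condition for the $L^2$ norm of the gradient. We use this at each approximation below.

Choose disjoint smooth closed discs $D_\pm\subset\mathbb S^2$, containing $\pm p$ in their interiors, as follows. The disc $D_+$ consists of the two caps $\{|\vartheta_3|\ge\frac12\}$ joined by a thin strip through $p$, with corners rounded. The disc $D_-$ is the complement of a slight enlargement of $D_+$. If the strip and the gap are thin enough, any function with values in $[-1,1]$ that is sufficiently close to $\pm1$ in $L^1(D_\pm)$ has a harmonic extension with a nondegenerate critical point in $B_{1/2}$.

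Choose a smooth $\psi:\mathbb S^2\to[-1,1]$ which, on $D_\pm$, equals $1-|z|^2$ under a diffeomorphism onto the unit disc taking $\pm p$ to $0$. Its ascending gradient flow carries every point of $D_\pm$ towards $\pm p$.

Let $b$ be smooth, with $b=0$ near $0$, $b=1$ for $t\ge3$, and $0\le b'\le\frac12$. On a large ball $B_R$ define
$$
\Psi=0\quad(|y|\le1),\qquad\Psi=t+b(t)\psi(\vartheta)\quad(1\le|y|\le R).
$$
In the shell $1\le|y|\le R$ we have $\partial_t\Psi\ge\frac12$. The gradient lines of $\Psi$ there satisfy
$$
\frac{d\vartheta}{dt}=\frac{b}{1+b'\psi}\,\nabla\psi .
$$
Let $w$ equal $\vartheta_1$ on $\partial B_R$, be constant along these lines, and be extended harmonically into $B_1$. As $R\to\infty$, its values on $\partial B_1$ tend to $\pm1$ pointwise on $D_\pm$. Fix $R$ so large that $w$ has a nondegenerate critical point in $B_{1/2}$.

*Step 2: a strong drift.* For $a>0$ put $L_a=e^{-a\Psi}\operatorname{div}(e^{a\Psi}\nabla\,\cdot\,)$. Let $v_a$ solve $L_av_a=0$ in $B_R$, with $v_a=\vartheta_1$ on $\partial B_R$. We claim that $|v_a-w|\le C/a$.

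The function $w$ is continuous, and smooth up to $\partial B_1$ from either side. In the shell, $L_aw=\Delta w$. Choose $K$, independent of $a$, that bounds both $|\Delta w|$ in the shell and the absolute value of the jump of $\partial_rw$ across $\partial B_1$. Set
$$
z=a^{-1}\big(Ke^{-a\Psi}+K'(\max\Psi-\Psi)\big).
$$
This function is constant in $B_1$, and its radial derivative jumps by $-K-K'/a$ across $\partial B_1$. In the shell,
$$
L_az=-Ke^{-a\Psi}\Delta\Psi-K'\big(|\nabla\Psi|^2+a^{-1}\Delta\Psi\big)\le-K
$$
for a fixed large $K'$ and all large $a$. Thus $z\pm(w-v_a)$ are weak supersolutions that are nonnegative on $\partial B_R$. The maximum principle proves the claim. Fix $a$ so that $v_a$ has a nondegenerate critical point in $B_{1/2}$.

*Step 3: extension to $\mathbb R^3$.* Let $\sigma^\tau=\tau e^{a\Psi}$ in $B_R$ and $\sigma^\tau=1$ outside, with $\tau>0$ so small that $\sigma^\tau\le1$. Let $u^\tau$ be the corresponding solution for $\ell=p$. Put
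$$
v=\tfrac{3R}2v_a\quad\text{in }B_R,\qquad v=y_1\Big(1+\frac{R^3}{2|y|^3}\Big)\quad\text{outside }B_R .
$$
Then $v$ is continuous, its exterior normal derivative vanishes on $\partial B_R$, and $\varphi=u^\tau-v$ lies in $\dot H^1$. Integration by parts and the exterior trace inequality give
$$
\int\sigma^\tau|\nabla\varphi|^2=-\frac{3R\tau}{2}\int_{\partial B_R}e^{a\Psi}(\partial_rv_a)\,\varphi\le C\tau\|\nabla\varphi\|_{L^2(\mathbb R^3\setminus B_R)} .
$$
Hence the left side is $O(\tau^2)$, and $\|\nabla\varphi\|_{L^2(B_1)}^2=O(\tau)$. Fix $\tau$ so that $u^\tau$ has a nondegenerate critical point in $B_{1/2}$.

Finally, mollify $\sigma^\tau$ in the variable $t$. The result is smooth, nondecreasing in $t$, constant on $B_{1/2}$, and equal to $1$ outside a ball. The mollifications converge to $\sigma^\tau$ boundedly and almost everywhere. By the energy estimate, the gradients of the corresponding solutions differ from $\nabla u^\tau$ by terms tending to zero in $L^2$. A sufficiently fine mollification is the required $\sigma$. ∎

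**Proof of Lemma 3.3.** It suffices to argue along subsequences. If $\eta_k$ is bounded below, apply (F4). So assume $\eta_k\to0$. Let $v_k\in H^1_0(B_1)$ solve
$$
\operatorname{div}(\hat S_k\nabla v_k)=\operatorname{div}\big((1-s_k)\hat S_k\alpha_k\big).
$$
Then $\|\nabla v_k\|_{L^2}^2\le C\eta_k^3$. The forms $\beta_k=\alpha_k-dv_k$ tend to zero in $L^2$, and they satisfy
$$
d\beta_k=d\alpha_k,\qquad\operatorname{div}(\hat S_k\beta_k)=\operatorname{div}(S_k\alpha_k).
$$
By (F4), $\beta_k\to0$ uniformly on $B_{3/4}$.

Suppose that $|\alpha_k(x_k)|\ge c>0$ with $x_k\in B_{1/2}$. The coefficients $S_k(x_k+\eta_ky)$ are bounded in $C^1$. By (F4), along a subsequence they and the forms $\alpha_k(x_k+\eta_ky)$ converge locally uniformly on $\mathbb R^3$. The limits satisfy
$$
d\alpha=0,\qquad\operatorname{div}(S\alpha)=0,\qquad|\alpha(0)|\ge c .
$$
Since $\beta_k\to0$, the form $\alpha$ is also the limit of $(dv_k)(x_k+\eta_ky)$, and these forms are bounded in $L^2$. Hence $\alpha\in L^2(\mathbb R^3)$, so $\alpha=dv$ with $v\in\dot H^1$. Testing the equation with $v$ gives $\int S(\alpha,\alpha)=0$, a contradiction. ∎

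## 4. The A Priori Estimate

### 4.1 Definitions and main statement

Fix a metric $Y_0$ on $M$, with distance $d$. Balls and norms refer to $Y_0$ unless indicated otherwise.

A *site* is a point of $M$ together with an oriented $Y_0$-orthonormal frame. It determines normal coordinates $x$. Fix $N\ge0$ sites at distinct points. For small $\varepsilon$, let $\sigma_\varepsilon$ equal $\sigma(x/\varepsilon)$ near each site and $1$ elsewhere. A sequence of metrics is *admissible* for these sites if
$$
Y_k=\sigma_{\varepsilon_k}^2\hat Y_k,\qquad\varepsilon_k\to0,\qquad\|\hat Y_k-Y_0\|_{C^1}\le\varepsilon_k .
$$
After discarding finitely many terms, every $Y=Y_k$ satisfies
$$
\tfrac12\sigma_0^2\,Y_0\le Y\le2Y_0. \tag{4.1}
$$
On any small coordinate balls of radii $r_k$, rescaled to unit size, the conductivities $S_k$ of $Y_k$ satisfy the hypotheses of Lemma 3.3 with $\eta_k=\varepsilon_k/r_k$.

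For a $Y$-Yang–Mills connection, let $\mu=|e_A|_Y^2\,dV_Y$ be its energy measure, and put $E=\mu(M)$. We consider the inequality
$$
E^2\le\Lambda\sup_{p\in M}\int_M\frac{d\mu(q)}{d(p,q)} . \tag{4.2}
$$

**Proposition 4.1.**

1. *There is $\Lambda$, depending only on $Y_0$, such that (4.2) holds for the connection of every solution of $X(g)=Y$ with $Y$ satisfying (4.1).*
2. *If $Y_k$ is admissible and $A_k$ are $Y_k$-Yang–Mills connections satisfying (4.2) with a fixed $\Lambda$, then $\sup_k\|F_{A_k}\|_{L^\infty}<\infty$.*

Stage 1 proves the first part. Stages 2 and 3 prove the second, and their constants may depend on the sites.

### 4.2 Stage 1: Positive curvature

Let $X(g)=Y$ and $D=\operatorname{diam}(g)$. By (1.1),
$$
\mu=(\operatorname{tr}_gP)\,dV_g=\tfrac12\mathrm{Scal}_g\,dV_g .
$$
So (F1) gives $E\le CD$.

Take two points at $g$-distance $D$. For one of them, say $p$, the function $f=d_g(p,\cdot)^2$ has $dV_Y$-average at least $D^2/4$. Hessian comparison gives $\operatorname{Hess}_gf\le2g$ in the sense of distributions. The tensor $P$ is positive, and it is divergence free by the Bianchi identity. Hence, again as distributions,
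$$
(\Delta_Yf)\,dV_Y=\operatorname{div}_g(P\,df)\,dV_g=\langle P,\operatorname{Hess}_gf\rangle\,dV_g\le2\mu .
$$
Since $f(p)=0$, (F3) yields
$$
C^{-1}D^2\le\int_MH_1(p,\cdot)f\,dV_Y\le2\int_0^1\!\!\int_MH_t(p,q)\,d\mu(q)\,dt\le C\int_M\frac{d\mu(q)}{d(p,q)} .
$$
Together with $E\le CD$, this proves part (1).

### 4.3 Stage 2: Monotonicity

**Lemma 4.2.** *For Yang–Mills connections along an admissible sequence, $\mu_k(B_r(p))\le CrE_k$ for all $p$, $r$ and $k$.*

*Proof.* Drop the index $k$, and write $e=e_A$ and $g=g_A$. For a vector field $Z$, Cartan's formula and $d_Ae=0$ give
$$
\mathcal L_Ze=d_A(e(Z))-A(Z)\times e .
$$
The second term is pointwise orthogonal to $e$. The first is $L^2(Y)$-orthogonal to $e$, by (3.1). So if $Z$ is supported in a chart, then $\int S^{ij}(\mathcal L_Zg)_{ij}\,dx=0$.

Put $m=S^{ij}g_{ij}$, the density of $\mu$. Let $Z$ approach the field $x\mathbf 1_{|x|<r}$. Integration by parts gives
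$$
\int_{|x|<r}\big(m+(x\cdot\nabla S)^{ij}g_{ij}\big)=r\int_{|x|=r}\big(m-2g(S\nu,\nu)\big),\qquad\nu=x/|x| . \tag{4.3}
$$
Suppose that, for some $\rho>0$ and some positive scalar function $s$, we have
$$
x\cdot\nabla S\ge-C\frac{|x|}\rho I,\qquad|S-sI|\le C\frac{|x|}\rho\qquad\text{for }|x|\le c\rho. \tag{4.4}
$$
Since $g\ge0$ and $|g|\le Cm$, the function $J(r)=\int_{|x|<r}m$ then satisfies
$$
(1-Cr/\rho)\,J\le(1+Cr/\rho)\,rJ' .
$$
Consequently $e^{C'r/\rho}J(r)/r$ is nondecreasing for $r\le c'\rho$.

In a chart centered at a site, $S=\sigma_\varepsilon\hat S$, where $\hat S$ is bounded in $C^1$ and $x\cdot\nabla\sigma_\varepsilon\ge0$. A linear change of coordinates preserves these properties and arranges $\hat S(0)=I$. So (4.4) holds with $\rho=1$. This proves the lemma for balls centered at sites.

For a general point $p$, put $\rho=\min\{1,\varepsilon+d(p,\text{sites})\}$, with $\rho=1$ if $N=0$. On $B_{c\rho}(p)$ we have $|\nabla S|\le C/\rho$. Thus (4.4) holds after normalizing $S(p)=I$, and monotonicity reduces the claim to radii $r\ge c''\rho$. For such radii, either $r$ is bounded below, or $B_r(p)$ lies in a ball of radius $Cr$ about a site. The claim follows in both cases. ∎

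### 4.4 Stage 3: The curvature bound

Write $e_k=e_{A_k}$ and $K_k=\max|e_k|$. We first show that
$$
K_k\le C(1+E_k). \tag{4.5}
$$
Otherwise $K_k/(1+E_k)\to\infty$ along a subsequence. Use normal coordinates and the radial gauge on the ball of radius $r_k=K_k^{-1/2}$ about a maximum point of $|e_k|$. In this gauge $|A_k|\le CK_kr_k$.

Let $\alpha_k(y)$ be one of the three 1-forms $K_k^{-1}e^a_k(r_ky)$, chosen so that $|\alpha_k(0)|\ge1/2$. These forms are uniformly bounded on $B_1$. By (3.1),
$$
|d\alpha_k|+|\operatorname{div}(S_k(r_k\,\cdot)\alpha_k)|\le CK_kr_k^2=C .
$$
By Lemma 4.2,
$$
\|\alpha_k\|^2_{L^2(B_1)}\le CK_k^{-2}r_k^{-2}E_k=CE_k/K_k\to0 .
$$
Lemma 3.3 now gives $\alpha_k(0)\to0$, a contradiction. This proves (4.5).

Split the integral in (4.2) into the ball of radius $s=(1+K_k)^{-1}$ and dyadic annuli. The ball contributes at most $CK_k^2s^2\le C$. Each annulus contributes at most $CE_k$, by Lemma 4.2. By (4.5), there are at most $C\log(2+E_k)$ annuli. Therefore
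$$
E_k^2\le C+CE_k\log(2+E_k).
$$
So $E_k$ is bounded, and by (4.5) so is $K_k$. This completes the proof of Proposition 4.1. ∎

**Proof of Theorem 1.2.** Apply Proposition 4.1 with $Y_0=\lim Y_k$ and no sites. The connections of the $g_k$ have uniformly bounded curvature. By (F2) and elliptic regularity in local Coulomb gauges, a subsequence converges smoothly in these gauges. The tensors $g_k=g_{A_k}$ are gauge invariant, so they converge smoothly on $M$. ∎

## 5. Construction of the Counterexamples

We now prove Theorem 1.1. Choose an infinite sequence of sites at distinct points $x_j\in U$, dense in the oriented orthonormal frame bundle of $U$. The frame at $x_j$ identifies the cone $\mathcal O$ with an open cone $\mathcal O_j\subset T^*_{x_j}M$.

**Proposition 5.1.** *For some $N$, no sequence of realizable tensors is admissible for the first $N$ sites.*

This implies the theorem. For that $N$ and all sufficiently small $\varepsilon$, no tensor $\sigma_\varepsilon^2\hat Y$ with $\|\hat Y-Y_0\|_{C^1}\le\varepsilon$ is realizable. Take $f_\varepsilon=\sigma_\varepsilon^2$ and $c=\sigma_0^2$, and note that $\|f_\varepsilon-1\|^p_{W^{1,p}}=O(\varepsilon^{3-p})$.

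To prove the proposition, suppose that such a sequence exists for every $N$.

### 5.1 Stage 1: The limit for fixed $N$

Fix $N$. Let $X(g_k)=Y_k$ with $Y_k$ admissible, and let $A_k$ and $e_k$ be given by Lemma 3.1. By Proposition 4.1, the curvatures are uniformly bounded. By (F2), we may assume that $A_k\to A$ uniformly and weakly in $W^{1,6}$.

Put $t_k=\|e_k\|_{L^2}>0$ and $\omega_k=e_k/t_k$. We may assume that $t_k\to t\ge0$. By (3.1),
$$
|d\omega_k|+|d*_{Y_k}\omega_k|\le C|\omega_k| . \tag{5.1}
$$

The $\omega_k$ are uniformly bounded. Otherwise, along a subsequence, $\omega_k/\max|\omega_k|$ would tend to zero in $L^2$. By (5.1) and Lemma 3.3, applied on finitely many fixed balls, it would then tend to zero uniformly, which is absurd.

By (F4), a subsequence of $\omega_k$ converges locally uniformly away from the sites. It therefore converges in $L^2$ to a bounded form $\omega$. Passing to the limit in distributions on $M$ gives
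$$
d_A\omega=0,\qquad d_A*_{Y_0}\omega=0,\qquad F_A=-t*_{Y_0}\omega,\qquad\|\omega\|_{L^2}=1. \tag{5.2}
$$
In particular, $\omega$ is continuous and $A$ is weakly $Y_0$-Yang–Mills.

The energy densities converge boundedly almost everywhere, hence in $L^2$. The functions $1/d(p,\cdot)$ are bounded in $L^2$, uniformly in $p$. So $A$ satisfies (4.2) with the constant $\Lambda$ of Proposition 4.1(1), which does not depend on $N$.

### 5.2 Stage 2: The constraint at a site

**Lemma 5.2.** *For every $j\le N$ and $\xi\in\mathbb R^3$, we have $\xi\cdot\omega(x_j)\notin\mathcal O_j$.*

*Proof.* Work in the coordinates of the $j$-th site, and suppose that $\ell=\xi\cdot\omega(0)$ lies in $\mathcal O$. Then $\xi\ne0$. Set
$$
\alpha_k=\xi\cdot\omega_k,\qquad\beta_k(x)=\alpha_k(x)-(du_\ell)(x/\varepsilon_k).
$$
Both $\beta_k$ and $d\beta_k=d\alpha_k$ are uniformly bounded.

Write $S_k=\sigma(x/\varepsilon_k)\hat S_k$. Then $|\hat S_k-I|\le C(|x|+\varepsilon_k)$ and $|\nabla\hat S_k|\le C$. The equation for $u_\ell$ gives
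$$
\operatorname{div}\big(S_k\,(\nabla u_\ell)(x/\varepsilon_k)\big)=\operatorname{div}\big((\hat S_k-I)\,(\sigma\nabla u_\ell)(x/\varepsilon_k)\big).
$$
By (3.2), the $x$-derivative of $(\sigma\nabla u_\ell)(x/\varepsilon_k)$ is at most $C/(|x|+\varepsilon_k)$. So the right side is uniformly bounded. By (5.1), $\operatorname{div}(S_k\beta_k)$ is uniformly bounded as well.

Choose $r_k\to0$ so slowly that
$$
\varepsilon_k/r_k\to0,\qquad r_k^{-3/2}\|\omega_k-\omega\|_{L^2}\to0 .
$$
Since $\omega$ is continuous and $du_\ell\to\ell$ at infinity, the forms $\beta_k(r_ky)$ tend to zero in $L^2(B_1)$. Lemma 3.3 gives $\sup_{|x|\le r_k/2}|\beta_k|\to0$. Hence
$$
\alpha_k(\varepsilon_ky)\longrightarrow du_\ell(y)\quad\text{locally uniformly on }\mathbb R^3 .
$$
The form $du_\ell$ has a zero of local degree $\pm1$. So $\xi\cdot e_k$ vanishes somewhere when $k$ is large. This is impossible, because $e_k$ is a coframe. ∎

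### 5.3 Stage 3: The limit $N\to\infty$

Equations (5.2), inequality (4.2) and the conclusion of Lemma 5.2 are gauge invariant. By (F2) and elliptic regularity, we thus have for each $N$ a smooth pair $(A^N,\omega^N)$ with these properties.

Apply Proposition 4.1(2) to the constant sequence $Y_0$, with no sites. It shows that the curvatures of the $A^N$ are uniformly bounded. After gauge transformations and passage to a subsequence, $A^N$ converges uniformly and weakly in $W^{1,6}$. By (5.2), (F4) and interpolation, $\omega^N$ is bounded in $W^{1,6}$, so we may assume that it converges uniformly too.

The limit $(A,\omega)$ satisfies (5.2) for some $t\geq 0$, and it is smooth after a gauge transformation. Since each $\mathcal O_j$ is open,
$$
\xi\cdot\omega(x_j)\notin\mathcal O_j\qquad\text{for all }j\text{ and all }\xi. \tag{5.3}
$$

Suppose that $\xi\cdot\omega(x)\ne0$ for some $x\in U$ and some $\xi$. Since $\mathcal O$ is a nonempty cone, there is an oriented orthonormal frame at $x$ in which this covector belongs to $\mathcal O$. The same then holds for all nearby frames, and these include one of our sites. This contradicts (5.3).

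Hence $\omega=0$ on $U$. By (5.2), $(d_A^*d_A+d_Ad_A^*)\omega=0$. By Aronszajn's unique continuation theorem [Aro57], a solution of such a Laplace-type system on a connected manifold vanishes identically if it vanishes on an open set. This contradicts $\|\omega\|_{L^2}=1$, and proves Proposition 5.1 and Theorem 1.1. ∎

## 6. Existence

### 6.1 Pinched tensors

**Proof of Theorem 1.3.** Let $e_0$ be an oriented orthonormal coframe of $g_0$, and let $A_0$ be its Levi-Civita connection. Unmarked Hodge stars and adjoints refer to $g_0$.

*Step 1: a Yang–Mills connection.* For $A=A_0+a$, put
$$
\Phi(a,Y)=*\,d_A*_YF_A+d_Ad_{A_0}^*a .
$$
This is a smooth map from a neighborhood of $(0,g_0)$ in $W^{1,6}\times C^0$ into $W^{-1,6}$, and $\Phi(0,g_0)=0$.

Use $e_0$ to regard $a$ as an endomorphism of $TM$. Set
$$
\mathcal Ra=-*(a\times e_0)=a^T-(\operatorname{tr}a)I .
$$
The derivative of $\Phi$ in $a$ at $(0,g_0)$ is the gauge-fixed Jacobi operator (cf. [BL81]). By the Weitzenböck formula, it equals
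$$
d_{A_0}^*d_{A_0}+d_{A_0}d_{A_0}^*+\mathcal R=\nabla^*\nabla+2+2\mathcal R .
$$
This operator acts as $\nabla^*\nabla-2$ on multiples of $I$, as $\nabla^*\nabla$ on skew tensors, and as $\nabla^*\nabla+4$ on trace-free symmetric tensors. The scalar Laplacian of $\mathbb S^3$ has eigenvalues $0,3,8,\dots$, and $\mathbb S^3$ has no nonzero parallel 2-form. So this self-adjoint elliptic operator is an isomorphism $W^{1,6}\to W^{-1,6}$.

For small $\delta$, the implicit function theorem gives a solution of $\Phi(a,Y)=0$ with $\|a\|_{W^{1,6}}\le C\delta$. For smooth $Y$ this is a semilinear elliptic system with smooth coefficients, and its lower-order terms lie in $L^6$. Hence $a$ is smooth.

Since $d_Ad_A*_YF_A=F_A\times*_YF_A=0$, applying $d_A^*$ to the equation gives $d_A^*d_A(d_{A_0}^*a)=0$. Therefore $d_Ad^*_{A_0}a=0$, and $A$ is $Y$-Yang–Mills. Moreover,
$$
\|A\|_{L^\infty}\le C,\qquad\|e_A-e_0\|_{L^6}\le C\delta . \tag{6.1}
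$$

*Step 2: pointwise invertibility.* By Lemma 3.1, it remains to show that $\alpha=\xi\cdot e_A$ has no zero, for every unit vector $\xi$. Take $g_0$-normal coordinates at an arbitrary point. Let $[\,\cdot\,]_r$ denote the root mean square over $B_r$. Let $\bar\alpha_r$ be the mean of $\alpha$ over $B_r$, and put $\phi(r)=[\alpha-\bar\alpha_r]_r$.

On $B_r$ we have $|S-I|\le C(\delta+r)$. By (3.1) and (6.1),
$$
[d\alpha]_r+[\operatorname{div}(S\alpha)]_r\le C[e_A]_r\le Cr^{-1/2}.
$$
The Euclidean Laplacian of $\alpha$ is
$$
\Delta\alpha=\nabla\operatorname{div}\big((I-S)\alpha\big)+\nabla\operatorname{div}(S\alpha)-\operatorname{curl}\operatorname{curl}\alpha .
$$
Extend $(I-S)\alpha$, $\operatorname{div}(S\alpha)$ and $\operatorname{curl}\alpha$ by zero outside $B_r$, and take Newtonian potentials. This writes $\alpha=h+\beta$ on $B_r$, where $h$ is componentwise harmonic and
$$
[\beta]_r\le C\big((\delta+r)[\alpha]_r+r^{1/2}\big).
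$$
The interior gradient estimate for $h$ then gives, for $0<\theta\le\frac14$,
$$
\phi(\theta r)\le C_1\theta\,\phi(r)+C_\theta\Big((\delta+r)\big(|\bar\alpha_r|+\phi(r)\big)+r^{1/2}\Big). \tag{6.2}
$$
The constants do not depend on $Y$, $\xi$ or the point.

Fix $\theta\le\frac14$ with $C_1\theta\le\frac14$. Put $\gamma=\theta^{3/2}/2$ and $r_n=\theta^nr_0$. We claim that, if $r_0$ and then $\delta$ are chosen small enough,
$$
\phi(r_n)\le\gamma|\bar\alpha_{r_n}|,\qquad|\bar\alpha_{r_n}|\ge2^{-n-1}\qquad\text{for all }n\ge0. \tag{6.3}
$$
For $n=0$ this follows from (6.1), since $\xi\cdot e_0$ is smooth and has unit length. Assume (6.3) for $n$. Then
$$
|\bar\alpha_{r_{n+1}}-\bar\alpha_{r_n}|\le\theta^{-3/2}\phi(r_n)\le\tfrac12|\bar\alpha_{r_n}| ,
$$
so $|\bar\alpha_{r_{n+1}}|\ge\frac12|\bar\alpha_{r_n}|$. Also $r_n^{1/2}\le2^{-n}r_0^{1/2}\le2r_0^{1/2}|\bar\alpha_{r_n}|$. Hence (6.2) gives
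$$
\phi(r_{n+1})\le\Big(\frac\gamma4+2C_\theta\big(\delta+r_0+r_0^{1/2}\big)\Big)|\bar\alpha_{r_n}|\le\frac\gamma2|\bar\alpha_{r_n}|\le\gamma|\bar\alpha_{r_{n+1}}| .
$$
This proves (6.3).

If $\alpha(0)=0$, smoothness of $\alpha$ would give $|\bar\alpha_{r_n}|=O(r_n)=O(4^{-n})$, contradicting (6.3). So $e_A$ is invertible everywhere, and $X(g_A)=Y$. ∎

### 6.2 Analytic tensors

The first lemma is the familiar min–max argument over a non-contractible loop of connections (cf. [Man83]). We include its proof for completeness.

**Lemma 6.1.** *Every metric on $\mathbb S^3$ admits a non-flat Yang–Mills connection.*

*Proof.* We use Råde's theorem [Råd92]. On a closed three-manifold, the Yang–Mills heat flow exists for all time and depends continuously on its initial value in $W^{1,2}$. It does not increase the energy, and it converges in $W^{1,2}$ to a Yang–Mills connection.

The Chern–Simons functional $\mathrm{CS}(A)=\int\big(A\cdot dA+\frac13A\cdot(A\times A)\big)$ is continuous along weakly convergent sequences in $W^{1,2}$. A gauge transformation changes it by $\kappa$ times the degree of its lift to $SU(2)$, for a constant $\kappa\ne0$. Flat connections on $\mathbb S^3$ are gauge trivial, so they have $\mathrm{CS}\in\kappa\mathbb Z$.

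Suppose that every Yang–Mills connection is flat. Join $0$ by a segment to a flat connection with $\mathrm{CS}=\kappa$, and evolve the segment by the flow. Its endpoints stay fixed. By Dini's theorem, the energy tends to zero uniformly along it. We therefore find connections with $\mathrm{CS}=\kappa/2$ and energy tending to zero. By (F2), there is then a flat connection with $\mathrm{CS}\in\kappa/2+\kappa\mathbb Z$, a contradiction. ∎

**Lemma 6.2.** *If $A$ is $Y$-Yang–Mills on $M$ and $e=e_A$ has rank at most two everywhere, then it has rank at most one everywhere.*

*Proof.* Let $W$ be the open set on which the rank is two. Near a point of $W$, choose a gauge with $e^3=0$. Then $d_Ae=0$ reads
$$
de^1=A^3\wedge e^2,\qquad de^2=-A^3\wedge e^1,\qquad A^1\wedge e^2=A^2\wedge e^1 .
$$
The first two equations show that $\Omega=e^1\wedge e^2$ is closed. The third shows that $A^1$ and $A^2$ lie in the span of $e^1$ and $e^2$. Hence
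$$
A^1\wedge e^1+A^2\wedge e^2=h\,\Omega
$$
for a function $h$. Differentiate, using $dA^1=F^1-A^2\wedge A^3$ and $dA^2=F^2-A^3\wedge A^1$. The terms containing $A^3$ cancel, and we obtain
$$
dh\wedge\Omega=F^1\wedge e^1+F^2\wedge e^2=-|e|_Y^2\,dV_Y .
$$

A change of adapted gauge acts on $(e^1,e^2)$ and on $(A^1,A^2)$ by the same $O(2)$-valued function. It therefore multiplies $h$ and $\Omega$ by the same sign. So $\Theta=(\arctan h)\,\Omega$ is well defined on $W$, and
$$
d\Theta=-\frac{|e|_Y^2}{1+h^2}\,dV_Y .
$$

The function $q=\frac12|e\times e|_Y$ is Lipschitz on $M$. It equals $|\Omega|_Y$ on $W$ and vanishes elsewhere. Let $\chi\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $|\Theta|_Y\le\pi q/2$, Stokes' theorem gives
$$
\int_W\chi(q/\eta)\frac{|e|_Y^2}{1+h^2}\,dV_Y=\int_Wd\big(\chi(q/\eta)\big)\wedge\Theta\le C\operatorname{Vol}\{0<q<2\eta\}.
$$
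The right side tends to zero as $\eta\to0$. By Fatou's lemma, $W$ is empty. ∎

**Proof of Theorem 1.4.** Let $A$ be a non-flat $Y$-Yang–Mills connection, given by Lemma 6.1. In local Coulomb gauges it solves an analytic elliptic system, so it is analytic in those gauges [Mor58]. In particular, $g_A$ is analytic. By Lemma 3.1, it suffices to show that $\det e_A$ does not vanish identically.

Suppose that it does. By Lemma 6.2, on some open set we may choose a gauge with $e_A=(0,0,\alpha)$ and $\alpha$ nowhere zero. Equations (3.1) give
$$
A^b\wedge\alpha=0,\qquad A^b\wedge*_Y\alpha=0\qquad(b=1,2).
$$
Thus $A^1=A^2=0$, and $n=(0,0,1)$ is a local parallel section.

For an analytic connection, a local parallel section continues along every path. Indeed, on a convex coordinate ball with an analytic gauge, its extension by radial parallel transport is analytic, so its covariant derivative vanishes throughout that ball. Since $\mathbb S^3$ is simply connected, $n$ extends to a global parallel section.

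By (3.1), $n\cdot e_A$ is then a nonzero closed and coclosed 1-form on $\mathbb S^3$. This contradicts $H^1(\mathbb S^3;\mathbb R)=0$. ∎
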